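\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\kp{\mathfrak{p}}
\def\km{\mathfrak{m}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\bP{\mathbb P}

\begin{document}

\title[A Hasse principle for sums of squares]
{A Hasse principle for sums of squares in function fields over Henselian local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
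We prove a Hasse principle for sums of $N$ squares, for $N$ large, in function fields over
excellent Henselian local domains of any dimension. The residue field may have infinite
cohomological dimension, and $N$ need not be a power of $2$. We deduce an approximate form of a
conjecture of Hu: for every formally real field $k$, the Pythagoras number of
$k((x_1,\dots,x_n))$ is either $\leq n2^n+1$, or within $1$ of the supremum of the Pythagoras
numbers of the ruled function fields in $n-1$ variables over~$k$.
\end{abstract}
\maketitle

\section*{Introduction}

Two invariants measure the length of sums of squares in a field $K$. Its \textit{Pythagoras
number} $p(K)$ is the number of squares that suffices to express all of them, and its
\textit{level} $s(K)$ is the number of squares needed to express $-1$. Both may be infinite. The
level is infinite exactly when $K$ is formally real, and is otherwise a power of $2$
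(see \cite[Chapters VIII and XI]{Lam}).

The study of these invariants for fields of power series in several variables goes back to Choi,
Dai, Lam and Reznick \cite{CDLR}. Hu \cite[Conjecture 5.4]{Hupyth} has predicted that they are
entirely governed by function fields over the field of coefficients:
\begin{equation}
\label{Huconj}
p\big(k((x_1,\dots,x_n))\big)=p\big(k((x_1,\dots,x_{n-1}))(x_n)\big)
=\sup_{\ell/k\text{ finite}}p\big(\ell(x_1,\dots,x_{n-1})\big).
\end{equation}
This is easy if $k$ is not formally real. Hu proved it for $n=2$, and for $n=3$ when
$p(k(x_1,x_2))\leq 4$. Our main statement (Theorem \ref{thmain}) has the following consequence,
valid for all $n$ and all formally real $k$.

\begin{thm}
\label{consmain}
Let $k$ be a formally real field and let $n\geq 2$. Let $P$ be the supremum of the $p(L(t))$,
where $L$ runs over the finitely generated extensions of $k$ of transcendence degree $n-2$. Fix
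$1\leq i\leq n$ and set $F:=k((x_1,\dots,x_i))(x_{i+1},\dots,x_n)$.
\begin{enumerate}[(i)]
\item One has $P\leq p(F)\leq\max(P,n2^n)+1$.
\item If $P>n2^n$ and none of $P-1,\dots,P-(n-1)$ is a power of $2$, then $p(F)=P$.
\item If $2^r>n2^n$, then $p(F)\leq 2^r$ if and only if $p(k(x_1,\dots,x_{n-1}))\leq 2^r$.
\end{enumerate}
\end{thm}

The closest earlier work is Benoist's \cite[Theorem 0.2]{Benoist}. He showed that
$p(k((x_1,\dots,x_n)))\leq 2^{n+\delta-1}$ if $k$ is formally real and
$\cd_2(k[\sqrt{-1}])\leq\delta$, and gave similar bounds for function fields over Henselian local
rings. He pointed out that the results in low dimension, due to Becher, Grimm and Van Geel
\cite{BGvG} and to Hu \cite{Hupyth,HuHasse}, only involve sums of squares in function fields over
$k$, and he expected the cohomological hypothesis to be essential in higher dimension. Theorem
\ref{consmain} dispenses with it. It also locates $p(F)$ between two consecutive powers of $2$,
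which the vanishing of a symbol in Galois cohomology cannot do. For instance, if
$k=\R(y_1,\dots,y_\delta)$ with $\delta\geq n2^n$, then $P$ is finite and $p(F)\in\{P,P+1\}$.

Theorem \ref{consmain} falls short of (\ref{Huconj}) in three respects. It leaves an ambiguity of
$1$ for a set of values of $P$ of density zero. It involves all ruled fields $L(t)$, which cannot
be avoided (see \S\ref{optimality}), and not only the rational ones. Finally, it is only sharp
above the threshold $n2^n$. In particular, it does not improve on \cite{Benoist} for $k=\R$ or
$k=\Q$.

\vspace{1em}

Let now $A$ be an excellent Henselian local domain of dimension $n\geq 1$ whose residue field $k$
has characteristic $0$. Let $F$ be a finitely generated extension of $\Frac(A)$ of transcendence
degree $m$, and set
$$d:=n+m-1.$$
We say that a discrete valuation $v$ of $F$ is \textit{vertical} if its ring dominates $A$ and if
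its residue field $\kappa(v)$ is finitely generated of transcendence degree $d$ over $k$. We let
$F_v$ be the completion of $F$ at $v$.

\begin{thm}
\label{thmain}
Let $N>(d+1)2^{d+1}$ be an integer such that
\begin{equation}
\label{H}
s(L)+d-j<N
\end{equation}
for all finitely generated extensions $L$ of $k$ of transcendence degree $j<d$ that are not
formally real. Then an element of $F$ is a sum of $N$ squares in $F$ if and only if it is a sum
of $N$ squares in $F_v$ for all vertical valuations $v$.
\end{thm}

If $k$ is formally real, condition (\ref{H}) holds as soon as $N>p(k(x_1,\dots,x_d))$. When $d=1$,
local-global principles with no such restriction on $N$ are available: see \cite{HHK,CTPS} and,
for a recent account, \cite{BGG}. They underlie the results of \cite{BGvG,Hupyth}.

\begin{cor}
\label{cormain}
Let $A$, $k$, $F$ and $d$ be as above.
\begin{enumerate}[(i)]
\item Let $s>(d+1)2^d$ be a power of $2$ that bounds the finite levels of the finitely generated
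extensions of $k$ of transcendence degree $\leq d$. If $F$ is not formally real, then
$s(F)\leq s$.
\item If $k$ is formally real, then
$p(F)\leq\max\big(p(k(x_1,\dots,x_{d+1})),\,(d+1)2^{d+1}+1\big)$.
\end{enumerate}
\end{cor}

To prove Theorem \ref{thmain}, we choose a projective model of $F$ over $A$, and an affine open
subset $T$ of it such that $-1$ is a square at all the points outside of $T$. We first solve the
equation $x_1^2+\dots+x_N^2=ft^2$ on the special fiber of $T$, with $x_i$ that have no common
zero. This is the purpose of \S\ref{preliminaries}. The difficulty is that this quadric contains
no line over a formally real field; we get around it by making sure that the divisors on which
lines are needed have no real points. We then lift the solution to $T$, and correct the error by
rescaling $d+1$ blocks of $2^{d+1}$ variables. The scaling factors are sums of $2^{d+1}$ squares,
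whatever $k$ is (\S\ref{units}), so that the correction costs no additional square. The argument
is carried out in \S\ref{hasse}, and its consequences are drawn in \S\ref{pythagoras} and
\S\ref{optimality}.

\subsection*{Acknowledgements}

The idea of bounding a level by combining proper base change with the Milnor conjecture, used in
\S\ref{units}, is taken from \cite{Benoist}. The two lemmas of \S\ref{general} are variants of
results of Eisenbud and Evans \cite{EE} and of Kleiman \cite{Kleiman}. The arguments of
\S\ref{approx} are modeled on the classical strong approximation theorems for quadrics, and use
Eichler transformations. Related existence results are due to Mah\'e \cite{Mahe} over real affine
algebras, and to Panin \cite{Panin} and Tursunbaev \cite{Tur} over regular local rings.

\subsection*{Notation and conventions}

We write $|x|^2:=\sum_i x_i^2$, and we let $\kappa(\kp)$ be the residue field at a point $\kp$.
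The \textit{real spectrum} of a ring $B$ is the set of pairs formed by a prime ideal $\kp$ and an
ordering of $\kappa(\kp)$. An element of $B$, or of the tensor square of an invertible
$B$-module, has a sign at each such pair. It is said to be \textit{positive} if all these signs
are $>0$. By the Positivstellensatz \cite[Proposition 4.4.1]{BCR}, an element $t\in B$ is positive
if and only if $tS=1+S'$ for some sums of squares $S$ and $S'$. As
$t(1+S+S')=1+S'+t^2S$ in this case, it is equivalent to require that
\begin{equation}
\label{PSS}
t(1+S_1)=1+S_2\quad\text{for some sums of squares }S_1,S_2\in B.
\end{equation}
We let $\km$ be the maximal ideal of $A$, and $X_s$ be the special fiber of an $A$-scheme $X$.

\section{Preliminaries}
\label{preliminaries}

In this section, $k$ is a field of characteristic $0$.

\subsection{General position}
\label{general}

\begin{lem}
\label{basic}
Let $R$ be a Noetherian $\Q$-algebra of finite dimension, and let $U\subset\Spec(R)$ be open. Let
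$p_0,\dots,p_l$ be elements of a finitely generated projective $R$-module that span a subspace of
dimension $>\dim R$ in its fiber at every point of $U$. Then there exist $a_i\in\Z$ such that
$p_0+\sum_{i\geq 1}a_ip_i$ vanishes nowhere on $U$.
\end{lem}

\begin{proof}
Let $\rho(\kp)$ be the dimension of the span of the $p_i$ at $\kp$. Say that $(p_0,\dots,p_l)$ is
good if $\rho(\kp)\geq\min(l,\dim R/\kp)+1$ for all $\kp\in U$. Our family is good, so it suffices
to show that if $(p_0,\dots,p_l)$ is good and $l\geq 1$, then $(p_i+a_ip_l)_{i<l}$ is good for
some $a_i\in\Z$.

Since this operation lowers $\rho$ by at most $1$, the condition can only fail at the $\kp\in U$
with $\rho(\kp)=\dim R/\kp+1\leq l$. Such a $\kp$ is a generic point of the closed subset
$\{\rho\leq\rho(\kp)\}$ of $U$, so there are finitely many of them. At each, there is a
nontrivial relation $\sum_{i\leq l}\mu_ip_i=0$, and the span is unchanged if
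$\sum_{i<l}\mu_ia_i\neq\mu_l$. These finitely many inequalities have a common solution in $\Z^l$.
\end{proof}

\begin{lem}
\label{blocks}
Let $B$ be a finitely generated $k$-algebra of dimension $\leq d$, let $\cL$ be an invertible
$B$-module, and let $x\in\cL^N$ vanish nowhere. Assume that $N>(d+1)e$ with $e\geq 2$. After
replacing $x$ with its image by an element of $\SO_N(k)$, one can write
$x=(x^{(0)},\dots,x^{(d)},x')$ with $x^{(j)}\in\cL^e$, in such a way that the $|x^{(j)}|^2$
generate $\cL^{\otimes 2}$.
\end{lem}

\begin{proof}
Let $Z\subset\bP^{N-1}_k$ be defined by $|x^{(0)}|^2=\dots=|x^{(d)}|^2=0$. The geometric orbits
of $\SO_N$ in $\bP^{N-1}_k$ are the quadric $Q:=\{|x|^2=0\}$ and its complement. As $Z$ and
$Z\cap Q$ are defined by $d+1$ and $d+2$ nonzero forms in disjoint sets of variables, $Z$ meets
both orbits in codimension $\geq d+1$. The set of $(\gamma,b)\in\SO_N\times\Spec(B)$ such that
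$\gamma x(b)\in Z$ thus has dimension $<\dim\SO_N$, and does not dominate $\SO_N$. This proves the
lemma, because $\SO_N(k)$ is Zariski-dense by the Cayley parametrization.
\end{proof}

\subsection{Approximation of isotropic vectors}
\label{approx}

A \textit{quadratic module} over a $k$-algebra $B$ is a finitely generated projective module $V$
endowed with a possibly degenerate quadratic form $q:V\to\cN$ with values in an invertible module.
We set $\beta(y,z):=q(y+z)-q(y)-q(z)$. The \textit{rank} of $V$ at a prime $\kp$ is the rank of
$\beta$ on $V\otimes\kappa(\kp)$, and its \textit{index} at $\kp$ is the Witt index of the
nondegenerate part of $V\otimes\kappa(\kp)$.

We say that $y\in V$ is \textit{split} if $q(y)=0$ and if $\beta(y,-):V\to\cN$ is onto. If $B$ is
$I$-adically complete, split vectors of $V/IV$ lift to split vectors of $V$ by Hensel's lemma. If
$y$ is split, choose $w\in V\otimes\cN^{-1}$ with $\beta(y,w)=1$, and replace it with $w-q(w)y$ to
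ensure that $q(w)=0$. Letting $V_1$ be the orthogonal of $y$ and $w$, we get a decomposition
\begin{equation}
\label{dec}
V=\cN\oplus B\oplus V_1,\qquad q(a,b,v)=ab+q(v),
\end{equation}
in which the first coordinate is the linear form $\beta(y,-)$. At every prime, passing from $V$ to
$V_1$ lowers the rank by $2$ and the index by $1$. We say that $a\in\cN$ is \textit{regular} if
$a:B\to\cN$ is injective, that is, if $a$ vanishes at no associated prime of $B$. We write $M/a$
for the quotient of a module $M$ by the ideal $a\cN^{-1}$.

Let $C$ be a finitely generated $k$-algebra, let $c\in C$ be a nonzerodivisor, and let
$\widehat{C}$ be the $c$-adic completion of $C$. Define
\begin{equation}
\label{boundary}
B:=C[1/c]\quad\text{and}\quad\widehat{B}:=\widehat{C}[1/c].
\end{equation}
Since $c$ lies in the Jacobson radical of $\widehat{C}$ and $\dim\widehat{C}\leq\dim C=\dim B$,
either $\widehat{B}=0$ or $\dim\widehat{B}<\dim B$. If $M$ is a finitely generated $B$-module,
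write $M=M_0[1/c]$ for a finitely generated $C$-submodule $M_0$, and endow
$\widehat{M}:=M\otimes_B\widehat{B}$ with the topology for which the
$c^eM_0\otimes_C\widehat{C}$ form a basis of neighborhoods of $0$. It is complete, and the image
of $M$ is dense. Surjections of modules induce open maps, and injections induce closed embeddings
by the Artin--Rees lemma. The elements of $1+c\widehat{C}$ are squares of units. The rings $B/a$
and $\widehat{B}/a$ are again of the form (\ref{boundary}), with $C$ replaced by its image in
$B/a$.

\begin{lem}
\label{step}
Let $B$ and $\widehat{B}$ be as in (\ref{boundary}). Let $V$ be a quadratic module over $B$ of
rank $>2\dim B$ at every prime, decomposed as in (\ref{dec}). Call a split vector
$\hat y=(\hat a,\hat b,\hat v)$ of $\widehat{V}$ \emph{transverse} if $\hat a$ and
$\beta(\hat v,-)$ have no common zero on $\Spec(\widehat{B})$.
\begin{enumerate}[(i)]
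\item Every split vector of $\widehat{V}$ is a limit of transverse ones.
\item Let $\hat y$ be transverse and let $\Omega$ be a neighborhood of $\hat y$. If $a\in\cN$ is
regular and close enough to $\hat a$, and if the split vectors of $V_1/a$ are dense among those
of $\widehat{V}_1/a$, then $V$ has a split vector of the form $(a,b,v)$ whose image lies in
$\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $\widehat{B}\neq 0$. For $w\in V_1$, the vector
$$(\hat a',\hat b,\hat v'):=\big(\hat a-\beta(\hat v,w)-\hat b\,q(w),\ \hat b,\ \hat v+\hat bw\big)$$
is isotropic. As $\hat y$ is split, $\hat a'$ and $\beta(\hat v',-)$ have no common zero on
$\{\hat b=0\}$. Let $w_1,\dots,w_l$ generate $V_1$. The rank of $V_1$ is everywhere
$\geq 2\dim B-1>\dim\widehat{B}$. For any $e\geq 0$, we may therefore apply Lemma \ref{basic} on
$U=\{\hat b\neq 0\}$ to $p_0=\beta(\hat v,-)$ and $p_i=\hat bc^e\beta(w_i,-)$. It yields
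$w\in c^e\sum_i\Z w_i$ such that $\beta(\hat v',-)$ does not vanish on $U$. The resulting vector
is transverse, and tends to $\hat y$ when $e\to\infty$.

(ii) Choose $\gamma\in\widehat{B}\otimes\cN^{-1}$ and $w\in\widehat{V}_1\otimes\cN^{-1}$ with
$\hat a\gamma+\beta(\hat v,w)=1$. For $\lambda\in\widehat{\cN}$, the vector
$(a,\hat b+\lambda\gamma,\hat v+\lambda w)$ is isotropic if and only if
$$(a-\hat a)\hat b+\big(1+(a-\hat a)\gamma\big)\lambda+q(w)\lambda^2=0.$$
For $a$ close to $\hat a$, successive approximation gives a root $\lambda$, which tends to $0$ when
$a\to\hat a$. The new vector is then in the interior of $\Omega$, and it is transverse because
$a\gamma+\beta(\hat v+\lambda w,w)$ is close to $1$. We may thus assume that $\hat a=a$.

The image of $\hat v$ in $\widehat{V}_1/a$ is now split. By hypothesis, there exists $v_0\in V_1$
that is split modulo $a$ and such that $v_0=\hat v+\eta+a\hat u$, with $\eta\in\widehat{V}_1$ as
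small as we wish and $\hat u\in\widehat{V}_1\otimes\cN^{-1}$. Choose $u\in V_1\otimes\cN^{-1}$ close
to $\hat u$. Then $v:=v_0-au$ is split modulo $a$ and as close to $\hat v$ as we wish. Write
$q(v)=-ab$ with $b\in B$. As $a(b-\hat b)=q(\hat v)-q(v)$ and $a$ is regular, $b$ is as close to
$\hat b$ as we wish. The isotropic vector $(a,b,v)$ is split since $\beta(v,-)$ does not vanish on
$\{a=0\}$.
\end{proof}

\begin{prop}
\label{split}
Let $B$ be a finitely generated $k$-algebra, and let $V$ be a quadratic module over $B$ that has
rank $>2\dim B$ and index $>\hgt(\kp)$ at every prime $\kp$.
\begin{enumerate}[(i)]
\item The module $V$ has a split vector.
\item For any presentation of $B$ as in (\ref{boundary}), the split vectors of $V$ are dense among
those of $\widehat{V}$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $\dim B$, starting with the zero ring.

We first show that (i) implies (ii). Decompose $V$ as in (\ref{dec}). If $a\in\cN$ is regular,
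then dimension and heights drop by at least $1$ from $B$ to $B/a$, so that the induction
hypothesis applies to $V_1/a$. Regular elements are dense in $\widehat{\cN}$: if $\tau\in\cN$
vanishes at no associated prime and $a_0\in\cN$, then $a_0+\mu c^e\tau$ is regular for all but
finitely many $\mu\in\Z$. Assertion (ii) now follows from Lemma \ref{step}.

To prove (i), we may assume that $B$ is reduced, by Hensel's lemma. Rename it $C$. As $V$ has
split vectors at the generic points, $V[1/c]$ has a split vector for some nonzerodivisor $c\in C$.
By induction, $V/cV$ has a split vector, which lifts to a split vector
$\hat y\in V\otimes\widehat{C}$. By the previous paragraph applied to $C[1/c]$, there is a split
vector $y\in V[1/c]$ whose image lies in $\hat y+cV\otimes\widehat{C}$. As
$C[1/c]/C=\widehat{C}[1/c]/\widehat{C}$, one has $y\in V$. It is split on $\{c\neq 0\}$, and on
$\{c=0\}$ where it coincides with $\hat y$.
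\end{proof}

\subsection{The real case}
\label{real}

The form $|x|^2-ft^2$ has Witt index $\leq 1$ over a formally real field, so Proposition
\ref{split} does not apply to it. We show that the condition on the index is only needed at the
points that are not formally real.

\begin{lem}
\label{positive}
Let $B$ and $\widehat{B}$ be as in (\ref{boundary}), let $\cL$ be an invertible $B$-module, and set
$\cN:=\cL^{\otimes 2}$.
\begin{enumerate}[(i)]
\item The positive elements of $\widehat{B}$ form an open subset. An element of $\widehat{C}$ whose
image in $C/c$ is positive is itself positive.
\item Every positive $\hat a\in\widehat{\cN}$ is a limit of positive regular elements of $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from (\ref{PSS}), because the elements of $1+c\widehat{C}$ are squares of
units.

To prove (ii), choose $l_i\in\cL$ and $l'_i\in\cL^{-1}$ with $\sum_i l_il_i'=1$, and set
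$\tau:=\sum_i l_i^2$ and $\tau':=\sum_i l_i'^2$. Then $\tau\tau'\geq 1$ on the real spectrum, by
the Cauchy--Schwarz inequality. Apply (\ref{PSS}) to $\hat a\tau'$, and approximate $\hat a$ and the
elements whose squares appear. We obtain an identity $a_0\tau'(1+S_1)=1+S_2+\varepsilon$, where
$a_0\in\cN$ is close to $\hat a$, where $S_1$ and $S_2$ are sums of squares in $B$, and where
$\varepsilon\in B$ is close to $0$. Let $l\in\cL$ vanish at no associated prime, and define
$$a:=a_0+\varepsilon^2\tau+\mu c^{2e}l^2,$$
with $e$ large and with an integer $\mu\geq 0$ chosen so that $a$ is regular. Then $a$ is close to
$\hat a$, and it is positive because $a\tau'(1+S_1)\geq 1+\varepsilon+\varepsilon^2>0$ on the whole
real spectrum of $B$.
\end{proof}

\begin{prop}
\label{sphere}
Let $B$ be a finitely generated $k$-algebra, let $\cL$ be an invertible $B$-module, let
$f\in\cL^{\otimes 2}$ and let $N>2\dim B$. Assume the following for all primes $\kp$.
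\begin{enumerate}[(a)]
\item Either $s(\kappa(\kp))<N$, or $f$ is a nonzero sum of $N$ squares at $\kp$.
\item If $\kp$ is not minimal and $\kappa(\kp)$ is not formally real, then the form
$\langle 1\rangle^{\oplus N}$ has Witt index $>\hgt(\kp)$ over $\kappa(\kp)$.
\end{enumerate}
Then $|x|^2=ft^2$ for some nowhere vanishing $x\in\cL^N$ and some positive $t\in B$.
\end{prop}

\begin{proof}
Endow $V:=\cL^N\oplus B$ with the form $q(x,t):=|x|^2-ft^2$, which takes values in
$\cN:=\cL^{\otimes 2}$. An isotropic vector $(x,t)$ is split if and only if $x$ vanishes nowhere.
Call it \textit{positive} if it is split and $t$ is positive. We prove the existence of a positive
vector by induction on $\dim B$, starting with the zero ring. The hypotheses pass to quotients,
and we may assume that $B$ is reduced.

Rename the given ring $C$. By (a), there is a positive vector over the product of the residue
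fields at the generic points. In view of (\ref{PSS}), it spreads out to a positive vector $y_0$
over $B:=C[1/c]$, for some nonzerodivisor $c$. By induction, there is a positive vector over
$C/c$. It lifts to a split vector $\hat y=(\hat x,\hat t)$ over $\widehat{C}$, which is positive by
Lemma \ref{positive} (i). As in the proof of Proposition \ref{split}, it suffices to approximate
$\hat y$ by positive vectors defined over $B$. By Lemmas \ref{step} (i) and \ref{positive} (i), we
may replace $\hat y$ with a positive vector over $\widehat{B}$ that is transverse, for the
decomposition (\ref{dec}) of $V[1/c]$ associated with the split vector $-y_0$. Write
$\hat y=(\hat a,\hat b,\hat v)$ in this decomposition.

By (a), $f$ is positive. At any point of the real spectrum of $B$ or $\widehat{B}$, the form $q$
therefore has signature $(N,1)$, and is positive definite on $V_1$. Moreover, if $y=(x,t)$ is
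isotropic at such a point, the Cauchy--Schwarz inequality shows that
\begin{equation}
\label{nappe}
t\cdot\beta(-y_0,y)\geq 0.
\end{equation}
It follows that $\hat a\geq 0$. At a point of the real spectrum where $\hat a=0$, one would have
$q(\hat v)=0$, hence $\hat v=0$, contradicting transversality. So $\hat a$ is positive.

By Lemma \ref{positive} (ii), there is a positive regular $a\in\cN[1/c]$ close to $\hat a$. The
primes of $B$ at which $a$ vanishes are not minimal, and their residue fields are not formally
real. By (b), Proposition \ref{split} applies to the module $V_1/a$ over $B/a$. Lemma \ref{step}
(ii) then provides a split vector $y=(x,t)$ over $B$, close to $\hat y$, such that
$\beta(-y_0,y)=a$. On the real spectrum, $t$ does not vanish because $x$ does not, and $t\geq 0$ by
(\ref{nappe}). Hence $y$ is positive.
\end{proof}

\section{Sums of squares}
\label{sos}

We return to the notation $A$, $k$, $F$ and $d$ of the introduction. We repeatedly use Pfister's
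theorem that the nonzero sums of $2^r$ squares in a field form a group
\cite[X, Corollary 1.9]{Lam}.

\subsection{Functions equal to $1$ on the special fiber}
\label{units}

\begin{lem}
\label{levelone}
Let $Y$ be an integral scheme, proper over $A$, with $\dim Y_s\leq d$. If $-1$ is a square in all
the residue fields of $Y_s$, then the function field of $Y$ has level $\leq 2^d$.
\end{lem}

\begin{proof}
Let $\{-1\}\in H^1_{\et}(Y,\Z/2)$ be the Kummer class of $-1$. We claim that $\{-1\}^{j+1}$ vanishes
on any closed subscheme $W\subset Y_s$ of dimension $\leq j$. We may assume that $W$ is reduced.
Then $-1$ is a square on a dense open subset of $W$. Let $i:Z\to W$ be the inclusion of its
complement. The class $\{-1\}$ comes from $H^1_{\et,Z}(W,\Z/2)$, so that it factors as
$\Z/2\to i_*\Z/2\to\Z/2[1]$ in the derived category of $W$. Its product with a class that vanishes
on $Z$ is thus zero. As $\{-1\}^j$ vanishes on $Z$ by induction (and $Z=\varnothing$ if $j=0$), the
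claim follows.

The restriction $H^{d+1}_{\et}(Y,\Z/2)\to H^{d+1}_{\et}(Y_s,\Z/2)$ is bijective by proper base change
\cite[Expos\'e XII, Corollaire 5.5]{SGA43}. So $\{-1\}^{d+1}$ vanishes on $Y$, and in its function
field. By the Milnor conjecture \cite{Voevodsky}, this means that $-1$ is a sum of $2^d$ squares in
this field (see \cite[Proposition 2.1]{Benoist}).
\end{proof}

\begin{prop}
\label{one}
Let $Y$ be an integral scheme, proper over $A$, with function field $F$. Let
$T=\Spec(R)\subset Y$ be a nonempty affine open subset such that $-1$ is a square in all the
residue fields of $Y\setminus T$. Then every $g\in 1+\km R$ is a sum of $2^{d+1}$ squares in $F$.
\end{prop}

\begin{proof}
We may assume that $g\neq 0$. Let $Y'$ be the normalization of $Y$ in $F':=F(\sqrt{-g})$. It is
finite over $Y$ since $A$ is excellent, and $\dim Y'_s=\dim Y_s\leq d$. The function $\sqrt{-g}$ is
regular above $T$, and restricts to a square root of $-1$ above $T_s$. Lemma \ref{levelone} thus
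shows that $s(F')\leq 2^d$, so that the Pfister form $\pi:=\langle 1\rangle^{\oplus 2^{d+1}}$ is
hyperbolic over $F'$. If $\pi$ is isotropic over $F$, it represents $g$. Otherwise, it is a
multiple of $\langle 1,g\rangle$ by \cite[VII, Theorem 3.2]{Lam}, and $g$ is a quotient of two sums
of $2^{d+1}$ squares.
\end{proof}

\subsection{The Hasse principle}
\label{hasse}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $f\in F^*$ be a sum of $N$ squares in $F_v$ for all vertical $v$. We may assume that
$s(F)\geq N$, since all the elements of $F$ are sums of $N$ squares otherwise.

\textit{Step 1: a regular model.}
By resolution of singularities \cite{Hironaka,Temkin}, there is a regular integral scheme $X$,
projective over $A$, with function field $F$, on which $\mathrm{div}(f)$ has simple normal crossings
support. Write $\mathrm{div}(f)=\Delta-2E$ with $\Delta$ effective and reduced, and view
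$\cL:=\cO_X(E)$ as a subsheaf of $F$. Then $f$ is a section of $\cL^{\otimes 2}$ with zero locus
$\Delta$. We claim that it satisfies condition (a) of Proposition \ref{sphere} at all points
$\xi\in X_s$.

Let $l$ generate $\cL$ at $\xi$. There are a regular system of parameters $z_1,\dots,z_h$ of
$\cO_{X,\xi}$, a unit $u$ and an integer $0\leq e\leq h$ such that $f/l^2=uz_1\cdots z_e$. Let $v$
be the monomial valuation with $v(z_1)=1$ and $v(z_i)=2$ for $i\geq 2$. Its residue field is purely
transcendental of degree $h-1$ over $\kappa(\xi)$, so $v$ is vertical by the dimension formula.
Assume that $s(\kappa(\xi))\geq N$. Then $\langle 1\rangle^{\oplus N}$ is anisotropic over
$\kappa(v)$. Writing $f/l^2=\sum_{i=1}^N a_i^2$ in $F_v$, we see that $v(f/l^2)=2\min_i v(a_i)$ is
even. Hence $e=0$, and the residue of $u$ is a sum of $N$ squares in $\kappa(v)$. It is then a sum
of $N$ squares in $\kappa(\xi)$, because anisotropic forms remain so over purely transcendental
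extensions. This proves the claim.

\textit{Step 2: an affine open subset.}
Embed $X$ in a projective space over $A$, with homogeneous coordinates $w_i$ none of which vanishes
identically on $X$. Let $Y$ be the closure of the image of the generic point of $X$ in
$\prod_{i<j}\bP^1_A$, by the map with components $[w_i:w_j]$. It has function field $F$. A local
ring of $Y$ contains $w_i/w_j$ or $w_j/w_i$ for all $i$ and $j$, so it contains all the $w_j/w_i$
for some $i$. The birational map $Y\dashrightarrow X$ is therefore a morphism.

Let $T=\Spec(R)\subset Y$ be the affine open subset obtained by removing, in each factor $\bP^1_A$
with coordinates $[w:w']$, the locus $\{w^2+w'^2=0\}$. Then $-1$ is a square in all the residue
fields of $Y\setminus T$. The finitely generated $k$-algebra $B:=R/\km R$ has dimension $\leq d$. It
is nonzero by Lemma \ref{levelone}, since $s(F)>2^d$. We still denote by $\cL\subset F$ the
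invertible $R$-module obtained by pulling back $\cL$.

\textit{Step 3: a solution on the special fiber.}
Let us check that Proposition \ref{sphere} applies to $B$. One has $N>2d$, and condition (a) is
inherited from $X_s$. Let $\kp\subset B$ be a prime of height $h\geq 1$ such that
$s:=s(\kappa(\kp))$ is finite. The transcendence degree of $\kappa(\kp)$ over $k$ is $\leq d-h$, so
$s+h+1\leq N$ by (\ref{H}). If $h<s$, the form $\langle 1\rangle^{\oplus(s+h+1)}$ has codimension
$s-h-1$ in the hyperbolic form $\langle 1\rangle^{\oplus 2s}$, hence has Witt index $\geq h+1$. If
$s\leq h$, then $N\geq(d+1)^2\geq(h+1)(s+1)$, and $\langle 1\rangle^{\oplus N}$ contains $h+1$
orthogonal copies of the isotropic form $\langle 1\rangle^{\oplus(s+1)}$. This proves (b).

By Proposition \ref{sphere} and Lemma \ref{blocks}, the equation $|x|^2=ft^2$ has a solution over
$B$ with $x=(x^{(0)},\dots,x^{(d)},x')$, where each $x^{(j)}$ has $2^{d+1}$ entries and the
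$|x^{(j)}|^2$ generate $\cL^{\otimes 2}\otimes_R B$.

\textit{Step 4: correcting a lift.}
Lift this solution to $x\in\cL^N$ and $t\in R$. Adding an element of $\km$ to $t$ if necessary, we
may assume that $t\neq 0$. There exist $\lambda_j\in\cL^{\otimes -2}$ such that
$$g:=\sum_{j=0}^d\lambda_j|x^{(j)}|^2\in 1+\km R,\qquad\text{and one has}\qquad
\varepsilon:=|x|^2-ft^2\in\km\cL^{\otimes 2}.$$
The elements $g$ and $g_j:=g-\varepsilon\lambda_j$ belong to $1+\km R$. They are nonzero since
$B\neq 0$, and they are sums of $2^{d+1}$ squares in $F$ by Proposition \ref{one}. Now
$$\sum_{j=0}^d\frac{g_j}{g}\,|x^{(j)}|^2+|x'|^2=|x|^2-\varepsilon=ft^2 .$$
By Pfister's theorem, each of the first $d+1$ terms is a sum of $2^{d+1}$ squares in $F$. Hence $f$
is a sum of $N$ squares in $F$. The converse implication is obvious.
\end{proof}

\subsection{Level and Pythagoras number}
\label{pythagoras}

Let $K$ be a field of characteristic $0$. Set $p'(K):=p(K)$ if $K$ is formally real, and
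$p'(K):=s(K)+1$ otherwise. We use three classical facts.
\begin{enumerate}[(A)]
\item If $v$ is a discrete valuation of $K$ of residue characteristic $0$, then
$p(K)\geq p(K_v)=p'(\kappa(v))$ (see \cite[Proposition 4.3]{BGvG} and
\cite[Proposition 2.1]{Hupyth}). Since $p(K)\leq s(K)+1$, it follows that $p(K(t))=p'(K(t))$.
\item If $K$ is formally real, then $p(K(t))\geq p(K)+1$ (Cassels, see
\cite[IX, Theorem 2.1]{Lam}).
\item If $r\geq 1$, and if the finite extensions of $K$ that are not formally real have level
$\leq 2^{r-1}$, then $p(K(t))\leq 2^r$ (Pfister, see \cite[XI, Examples 5.9 (3)]{Lam}).
\end{enumerate}
A finitely generated extension $L$ of $k$ of transcendence degree $j$ is the function field of a
hypersurface in $\bP_k^{j+1}$. By (A), one has
\begin{equation}
\label{hyp}
p'(L)\leq p(k(x_1,\dots,x_{j+1})).
\end{equation}
If $k$ is formally real, if $L$ is not, and if $j<d$, we deduce from (B) that
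\begin{equation}
\label{gap}
s(L)+d-j\leq p(k(x_1,\dots,x_d)).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cormain}]
(i) The integer $N:=2s-1$ is $>(d+1)2^{d+1}$ and $>s+d$, so it satisfies the hypotheses of Theorem
\ref{thmain}. If $v$ is vertical, then $s(F_v)=s(\kappa(v))$ is finite, hence $\leq s$. Theorem
\ref{thmain} shows that $s(F)\leq 2s-1$. Being a power of $2$, it is $\leq s$.

(ii) Let $N$ be the stated bound, which we may assume finite. By (B), it is
$>p(k(x_1,\dots,x_d))$, so (\ref{H}) follows from (\ref{gap}). By (A) and (\ref{hyp}), one has
$p(F_v)\leq N$ for all vertical $v$. Theorem \ref{thmain} shows that $p(F)\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consmain}]
Take $A=k[[x_1,\dots,x_i]]$, so that $d=n-1$. One has $p(k(x_1,\dots,x_d))\leq P$ by definition, and
$P\leq p(F)$ by Proposition \ref{lower} below.

Let $v$ be a vertical valuation of $F$, and consider its center on the regular scheme
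$\bP^{n-i}_A$. If it has codimension $1$, then $i=1$ and $\kappa(v)=k(x_2,\dots,x_n)$. Otherwise,
Abhyankar's theorem on divisorial valuations centered on a regular local ring
\cite[Proposition 3]{Abhyankar} shows that $\kappa(v)$ is ruled over $k$. In both cases,
$\kappa(v)=L(t)$ with $L$ finitely generated of transcendence degree $n-2$ over $k$, and
$p(F_v)\leq P$ by (A). By Theorem \ref{thmain}, one has $p(F)\leq N$ for every integer $N\geq P$
that is $>n2^n$ and satisfies (\ref{H}).

To prove (i), we may assume that $P$ is finite. We take $N:=\max(P,n2^n)+1$, which satisfies
(\ref{H}) by (\ref{gap}).

To prove (ii), we take $N:=P$. By (\ref{gap}), condition (\ref{H}) can only fail if
$s(L)=P-(d-j)$ for some $L$, with $1\leq d-j\leq n-1$. This is impossible as $s(L)$ is a power of
$2$.

In (iii), one implication follows from $p(k(x_1,\dots,x_d))\leq P\leq p(F)$. Assume conversely that
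$p(k(x_1,\dots,x_d))\leq 2^r$. By (\ref{gap}), the finite levels of the finitely generated
extensions of $k$ of transcendence degree $<d$ are $<2^r$, hence $\leq 2^{r-1}$. It follows from (C)
that $P\leq 2^r$. As $d<2^{r-1}$, the integer $N:=2^r$ satisfies (\ref{H}), and $p(F)\leq 2^r$.
\end{proof}

\begin{rem}
Assume that $\cd_2(k[\sqrt{-1}])\leq\delta$. Then $p(L)\leq 2^{j+\delta}$ for all extensions $L$ of
$k$ of transcendence degree $j$ (see \cite[beginning of \S 5]{Hupyth}). If $2^{\delta-1}\geq n+m$,
Theorem \ref{thmain} thus applies with $N=2^{d+\delta}+1$, and gives
$p(F)\leq 2^{n+m+\delta-1}+1$. For formally real $F$, this is about half of the bound
$2^{n+m+\delta}-1$ of \cite[Theorem 0.2 (ii)]{Benoist}.
\end{rem}

\subsection{Optimality}
\label{optimality}

It remains to see that all ruled fields do contribute to the Pythagoras number. The argument is
that of \cite[Lemma 2.2]{Hupyth}, with a hypersurface in place of a closed point.

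\begin{prop}
\label{lower}
In the setting of Theorem \ref{consmain}, one has $P\leq p(F)$.
\end{prop}

\begin{proof}
The field $F$ is the fraction field of a regular local ring of dimension $n$ with residue field
$k$. Blow up its closed point. A finitely generated extension $L$ of $k$ of transcendence degree
$n-2$ is the residue field at the generic point of a hypersurface in the exceptional divisor
$\bP^{n-1}_k$. The local ring of the blow-up at this point is regular of dimension $2$, and its
order valuation has residue field $L(t)$. By (A), one has $p(F)\geq p(L(t))$.
\end{proof}

Hu's conjecture (\ref{Huconj}) can therefore only hold if $P$ is the supremum of the
$p(\ell(x_1,\dots,x_{n-1}))$ over the finite extensions $\ell$ of $k$. In the range of Theorem
\ref{consmain} (ii), it is equivalent to this assertion, in which power series no longer appear.

\begin{thebibliography}{99}

\bibitem{Abhyankar} S. Abhyankar, \emph{On the valuations centered in a local domain},
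Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem{SGA43} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BGG} K. J. Becher, D. Grimm and P. Gupta, \emph{A local-local principle for quadratic
forms over semiglobal fields}, arXiv:2611.21870.

\bibitem{BGvG} K. J. Becher, D. Grimm and J. Van Geel, \emph{Sums of squares in algebraic function
fields over a complete discretely valued field}, Pacific J. Math. \textbf{267} (2014), 257--276.

\bibitem{Benoist} O. Benoist, \emph{Sums of squares in function fields over Henselian local
fields}, Math. Ann. \textbf{376} (2020), 683--692; arXiv:1905.11665.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CDLR} M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras number of some
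affine algebras and local algebras}, J. reine angew. Math. \textbf{336} (1982), 45--82.

\bibitem{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala and V. Suresh, \emph{Patching and local-global
principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv.
\textbf{87} (2012), 1011--1033.

\bibitem{EE} D. Eisenbud and E. G. Evans, \emph{Generating modules efficiently: theorems from
algebraic $K$-theory}, J. Algebra \textbf{27} (1973), 278--305.

\bibitem{HHK} D. Harbater, J. Hartmann and D. Krashen, \emph{Applications of patching to quadratic
forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

\bibitem{Hironaka} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Hupyth} Y. Hu, \emph{The Pythagoras number and the $u$-invariant of Laurent series fields
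in several variables}, J. Algebra \textbf{426} (2015), 243--258; arXiv:1303.1005.

\bibitem{HuHasse} Y. Hu, \emph{A cohomological Hasse principle over two-dimensional local rings},
Int. Math. Res. Not. (2017); arXiv:1401.7782.

\bibitem{Kleiman} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math.
\textbf{28} (1974), 287--297.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67,
Amer. Math. Soc., 2005.

\bibitem{Mahe} L. Mah\'e, \emph{Level and Pythagoras number of some geometric rings}, Math. Z.
\textbf{204} (1990), 615--629.

\bibitem{Panin} I. Panin, \emph{Rationally isotropic quadratic spaces are locally isotropic},
Invent. Math. \textbf{176} (2009), 397--403.

\bibitem{Temkin} M. Temkin, \emph{Functorial desingularization over $\mathbf{Q}$: boundaries and the
embedded case}, Israel J. Math. \textbf{224} (2018), 455--504.

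\bibitem{Tur} A. Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic
forms}, arXiv:2612.04284.

\bibitem{Voevodsky} V. Voevodsky, \emph{Motivic cohomology with $\mathbf{Z}/2$-coefficients},
Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
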